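\documentclass[12pt]{iopart}
\newcommand{\x}{\underline{x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Convergent region-graph expansion]{Convergent Partition Function
Expansion on Redundant Region-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Region-graph methods treat the short loops of a lattice model exactly, and
they are expected to become accurate once the regions exceed the correlation
length. This expectation is proved here for an explicit family of
region-graphs. An exact loop series is first derived at the generalized
belief-propagation fixed points of an arbitrary region-graph, with no
constraint removed. For any finite-range lattice model with strong spatial
mixing we then show that a stable fixed point exists, that a local iteration
finds it, and that the series converges uniformly in the system size. The
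errors of the Kikuchi free energy and marginals are exponentially small in
the region diameter. The results hold for the Ising ferromagnet in every
dimension, in arbitrary fields, at every temperature above the critical one.
On non-redundant region-graphs the worst-case error can decrease only as a
power of the diameter.
\end{abstract}

\pacs{05.50.+q, 02.50.-r, 75.10.Hk, 89.70.-a}

\maketitle

Message-passing algorithms estimate the free energy of a graphical model by
solving local self-consistent equations. For belief-propagation the error of
this estimate can be written exactly as a sum over loops \cite{CC}. Lattice
models have loops on the shortest scale. The classical remedy is the cluster
variation method \cite{Kikuchi,Pelizzola}, whose message-passing form is
generalized belief-propagation (GBP) on a region-graph \cite{YFW}. Zhou, Wang,
Xiao and Bi \cite{ZWXB} joined these two ideas and obtained a loop series on
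region-graphs. For the square-lattice Ising model their equations lowered the
predicted critical temperature from $2.885J$ to $2.656J$ (the exact value is
$2.269J$), and they anticipated that larger regions would do better.

Their series has two limitations. The first is that redundant constraints are
excluded. Zhou and Wang \cite{ZW} later admitted redundant region-graphs, but
only by deleting constraints, which changes the approximation. The cumulant
expansion of Welling, Gelfand and Ihler \cite{WGI} keeps all the constraints,
but it shares the second limitation: there is no bound on the corrections.
Bounds have recently been proved for expansions around ordinary
belief-propagation. They either assume a fixed point with rapidly decaying
loop weights \cite{MZ,MSTA}, or establish this property close to a trivial
network \cite{MZMAG} (see \cite{Review} for a review). For the cluster
variation method, Schlijper \cite{Schlijper} proved that certain hierarchies
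converge to the exact free energy of translation-invariant models, and
exponential convergence away from criticality has been observed numerically
\cite{Votyakov}. To our knowledge, neither a stable and accurate GBP fixed
point nor a convergent expansion around it has been established throughout a
high-temperature phase.

In this letter both limitations are removed. We derive a loop series that is
valid on any region-graph. On the $d$-dimensional lattice we then construct a
redundant region-graph with regions of diameter less than $(4d+1)\ell$.
Suppose that the model, which may be disordered, has strong spatial mixing
with length $\xi$. We prove that, for all $\ell$ above a threshold independent
of the system size, (i) there is a fixed point whose beliefs have relative
error $O(\ell^{2d}e^{-\ell/\xi})$; (ii) it is a strict local minimum of the
Kikuchi functional, and a local iteration converges to it geometrically;
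(iii) the expansion converges, and its leading term has error
$O(\ell^{3d}e^{-2\ell/\xi})$ per site. For the Ising ferromagnet this covers
every $T>T_c$. We also prove that (iv) on any non-redundant region-graph of
the square lattice with regions of diameter at most $D$, the method of
\cite{ZWXB} has a worst-case error per site of order at least $D^{-2}$.


{\em Region-graph representation}---Consider $N$ variable nodes $i$ with
states $x_i\in\{0,\ldots,q-1\}$, $q\geq2$, and function nodes $a$ with finite
energies $E_a$, each depending on a set $\partial a$ of variables. The energy
and the Gibbs distribution are
\begin{equation}
H(\x)=\sum_a E_a(\x_{\partial a}),\qquad
\pi(\x)=\frac{e^{-\beta H(\x)}}{Z},
\end{equation}
and the free energy is $F=-\beta^{-1}\ln Z$. Marginal and conditional
distributions are indicated by their arguments.

A region is a nonempty set of variable nodes, together with some of the
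function nodes that depend only on them. A region-graph $R$ is an acyclic
directed graph with edges from regions to subregions. We write
$\gamma>\alpha$ if a directed path leads from $\gamma$ to $\alpha$. The
counting numbers are fixed by
\begin{equation}\label{eq:c}
\sum_{\gamma\geq\alpha}c_\gamma=1\qquad(\alpha\in R).
\end{equation}
The subgraphs $R_i$ and $R_a$ formed by the regions containing $i$ and $a$
must each be connected and have total counting number $1$ \cite{YFW}. As in
\cite{ZW}, $R$ is called non-redundant if every $R_i$ is a tree.

A family of positive probability distributions (beliefs) $b_\alpha$ on the
regions is consistent if $b_\alpha$ is the marginal of $b_\gamma$ whenever
$\gamma>\alpha$. We call a consistent family a {\em fixed point} if, for some
constant $Z_0$ and all $\x$,
\begin{equation}\label{eq:fp}
e^{-\beta H(\x)}=Z_0\prod_{\alpha\in R}b_\alpha^{\,c_\alpha}.
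\end{equation}
Every positive fixed point of GBP has this property, with
$F_0\equiv-\beta^{-1}\ln Z_0$ equal to the value of the Kikuchi functional
\cite{YFW,WGI}
\begin{equation}
F_K[b]=\sum_\alpha c_\alpha
\bigl\langle H_\alpha+\beta^{-1}\ln b_\alpha\bigr\rangle_{b_\alpha},
\qquad H_\alpha=\sum_{a\in\alpha}E_a .
\end{equation}

We now construct the region-graph $R^{(\ell)}$ that will be used for lattice
models. Distances are measured in the maximum norm. Let $\ell\geq1$ be an
integer such that every $\partial a$ has diameter at most $\ell$, and put
$P=(2d+1)\ell$. The sites are the $N=(nP)^d$ points of the box $[0,nP]^d$ with
half-integer coordinates. Fixed boundary spins, if any, are absorbed into $H$.
Divide the box into $n^d$ cubes of side $P$. The closed faces of these cubes,
of all dimensions from $0$ to $d$, are ordered by inclusion. Each face
contains at most $\kappa\equiv3^d$ faces and is contained in at most $\kappa$.

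For a site $i$ let $t_k$ be the distance from its $k$th coordinate to the
nearest multiple of $P$. Let $\nu(i)$ be the largest $\nu\in\{0,\ldots,d\}$
such that at least $\nu$ coordinates have $t_k<\nu\ell$. By maximality,
exactly $\nu(i)$ coordinates have $t_k<\nu(i)\ell$, and all the others have
$t_k>(\nu(i)+1)\ell$. Call the former pinned and the latter free. Replacing
each pinned coordinate by the nearest multiple of $P$, and each free one by
the interval between the two adjacent multiples, defines a face $\sigma(i)$.
The {\em cell} $\sigma$ is the set of sites with $\sigma(i)=\sigma$
(\fref{fig:cells}). It is a union of cubes of side $\ell$ and has at most
$P^d$ sites. It is nonempty, since the free coordinates can be chosen with
$t_k>d\ell$ and the pinned ones with $t_k=1/2$.

\begin{figure}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline V&V&E&V&V\\
\hline V&V&S&V&V\\
\hline E&S&S&S&E\\
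\hline V&V&S&V&V\\
\hline V&V&E&V&V\\
\hline
\end{tabular}
\end{center}
\caption{\label{fig:cells}
One square of side $P=5\ell$ for $d=2$. Each entry is an $\ell\times\ell$
block of sites. The blocks S form the cell of the square. The blocks E and V
belong to the cells of its four edges and four vertices, which continue into
the neighboring squares.}
\end{figure}

The essential property of this partition is that
\begin{equation}\label{eq:sep}
|i-j|\leq\ell\quad\Longrightarrow\quad
\sigma(j)\leq\sigma(i)\ \ \mbox{or}\ \ \sigma(i)\leq\sigma(j).
\end{equation}
To prove it, suppose $\nu(i)\leq\nu(j)$. A coordinate pinned for $i$ has
$t_k<(\nu(j)+1)\ell$ at $j$, so it is pinned for $j$. The multiple of $P$ is
the same, because the two multiples differ by less than $(2d+1)\ell$. A
coordinate free for both sites has $t_k>\ell$, so it lies in the same interval
for both. A coordinate pinned only for $j$ is pinned to a multiple within
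$(d+1)\ell<P$ of the coordinate of $i$, and this is an endpoint of the
interval of $i$. Hence $\sigma(j)\leq\sigma(i)$.

The graph $R^{(\ell)}$ has one region for each face $\alpha$. It consists of
the cells $\bar\alpha\equiv\{\sigma|\sigma\leq\alpha\}$ and all the function
nodes that depend only on them, and its diameter is less than $(4d+1)\ell$.
Edges lead from each face to its faces of one dimension less. Equation
\eref{eq:c} factorizes over the coordinates. It gives $c_\alpha=0$ for faces
lying in the boundary of the box and $c_\alpha=(-1)^{d-\dim\alpha}$ otherwise.

The intersection of two faces is a face or is empty. A nonempty set of sites
that lies in some region therefore lies in a smallest one, $\tau$, and the
regions containing it are exactly the $\gamma\geq\tau$. These form a connected
subgraph of total counting number $1$. By \eref{eq:sep} the cells met by any
$\partial a$ are totally ordered, so $\partial a$ lies in a region. Thus
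$R^{(\ell)}$ is a valid region-graph. It is redundant for $d,n\geq2$.


{\em Partition function expansion}---In this part $R$ is any region-graph and
$b$ is any fixed point. We partition the variable nodes into cells so that
each region $\alpha$ is a union of cells, and denote the set of these cells by
$\bar\alpha$. Single nodes are always an admissible choice. For a set $W$ of
cells we marginalize every belief to $W$ and define
\begin{equation}\label{eq:ZW}
Z_W=\sum_{\x_W}\prod_{\alpha\in R}
b_\alpha(\x_{\bar\alpha\cap W})^{c_\alpha}.
\end{equation}
Then $Z_\emptyset=1$, and by \eref{eq:fp} $Z_W=Z/Z_0$ when $W$ contains all
the cells. We introduce the M\"obius transforms
\begin{equation}\label{eq:LK}
L_U=\sum_{W\subseteq U}(-1)^{|U\setminus W|}Z_W,\qquad
K_U=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\ln Z_W,
\end{equation}
so that $Z_W=\sum_{U\subseteq W}L_U$ and $\ln Z_W=\sum_{U\subseteq W}K_U$.

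Two cells are adjacent if some region contains both. If $U$ splits into two
nonempty parts $U_1$ and $U_2$ with no adjacency between them, then
$Z_W=Z_{W\cap U_1}Z_{W\cap U_2}$ for $W\subseteq U$. Consequently
$L_U=L_{U_1}L_{U_2}$ and $K_U=0$.

A second cancellation takes the place of the dangling-edge rule of
\cite{ZWXB}. Say that a set of cells is covered if the regions containing it
form a connected subgraph of total counting number $1$. For $\sigma\in U$, let
$U_\sigma$ consist of $\sigma$ and the cells of $U$ adjacent to it. We call
$\sigma$ {\em dangling} in $U$ if every $Y$ with
$\sigma\in Y\subseteq U_\sigma$ is covered. On $R^{(\ell)}$, and on any
cluster variation graph closed under intersection, this simply means that
$U_\sigma$ lies in one region.

Let $\sigma$ be dangling in $U$ and let $\sigma\in W\subseteq U$. The summand
of $Z_W$ equals the summand of $Z_{W\setminus\sigma}$ multiplied by
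\begin{equation}\label{eq:dang}
\prod_{\alpha:\,\sigma\in\bar\alpha}
b_\alpha(\x_\sigma|\x_{(\bar\alpha\cap W)\setminus\sigma})^{c_\alpha}
=\prod_{Y:\,\sigma\in Y\subseteq W_\sigma}
b(\x_\sigma|\x_{Y\setminus\sigma})^{c(Y)},
\end{equation}
where $c(Y)$ is the total counting number of the regions with
$\bar\alpha\cap W=Y$. The region index can be dropped on the right because the
regions containing $Y$ are connected and the beliefs are consistent. Each $Y$
is covered, so $\sum_{Y'\supseteq Y}c(Y')=1$. Descending induction on $Y$
gives $c(W_\sigma)=1$ and $c(Y)=0$ for all other $Y$. The product
\eref{eq:dang} is therefore a single conditional probability, and summing over
$\x_\sigma$ gives $Z_W=Z_{W\setminus\sigma}$. The terms of \eref{eq:LK} then
cancel in pairs, so $L_U=K_U=0$.

Call a nonempty set of cells a {\em loop} if it has no dangling cell. We have
proved that
\begin{equation}\label{eq:series}
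\fl\qquad
F=F_0-\frac1\beta\ln\biggl[1+\sum_{{\rm loops}\ U}L_U\biggr]
 =F_0-\frac1\beta\sum_{{\rm connected\ loops}\ U}K_U .
\end{equation}
As an example, take Kikuchi's plaquette approximation with single-site cells.
The four corners of a plaquette give no correction, whereas the four neighbors
of a site form a loop.


{\em Mixing condition}---We now specialize to $R^{(\ell)}$. By \eref{eq:sep},
cells of incomparable faces are more than $\ell$ apart. We measure their
residual dependence by
\begin{equation}\label{eq:eps}
\eps=\max\biggl|\ln
\frac{\pi(\x_\sigma|\x_U,\x_W)}{\pi(\x_\sigma|\x_U)}\biggr| .
\end{equation}
The maximum runs over all configurations, all cells $\sigma$, and all disjoint
sets $U$, $W$ of other cells such that every member of $W$ is incomparable
with $\sigma$. The only hypothesis of the next two parts is $\eps\leq\eps_0$,
where $\eps_0>0$ is sufficiently small and depends on $d$ alone. The letter
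$C$ denotes constants that depend on $d$ alone, $\|\cdot\|$ is the maximum
over configurations, and $O(\eps)$ stands for a quantity of norm at most
$C\eps$.

The hypothesis follows from strong spatial mixing \cite{MO}, which we use in
the following form. There are constants $A$, $\xi$ and $\ell_0$, independent
of $N$, such that
\begin{equation}\label{eq:sm}
\biggl|\ln\frac{\pi(\x_V)\,\pi(\x_V^{ij})}{\pi(\x_V^{i})\,\pi(\x_V^{j})}
\biggr|\leq Ae^{-|i-j|/\xi}\qquad(i,j\in V,\ |i-j|>\xi)
\end{equation}
for every union $V$ of cubes of the grid of mesh $\ell_0$. Here $\x_V$ is
arbitrary, and the superscripts mark the sites at which it has been changed to
prescribed new values.

Let $\ell\geq\xi$ be a multiple of $\ell_0$, and consider
$\ln[\pi(\x_\sigma|\x_U,\x_W)/\pi(\x_\sigma|\x_U,\x'_W)]$. Change the sites of
$\sigma$ and of $W$ one at a time and add up \eref{eq:sm}. This shows that the
logarithm varies with $\x_\sigma$ by at most
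$P^dA\sum_{|v|>\ell}e^{-|v|/\xi}$, where $v$ runs over lattice vectors. Both
distributions are normalized, so the logarithm cannot be strictly of one sign,
and its modulus obeys the same bound. Averaging over $\x'_W$ and using
$\sum_{s>\ell}s^{d-1}e^{-s/\xi}\leq C\ell^de^{-\ell/\xi}$, we get
\begin{equation}\label{eq:epsbound}
\eps\leq CA\,\ell^{2d}e^{-\ell/\xi}.
\end{equation}

We say that beliefs are $\eta$-close if
$\|\ln b_\alpha-\ln\pi(\x_{\bar\alpha})\|\leq\eta$ for all $\alpha$. They need
not be consistent. Let $Y$, $U$, $W$ be disjoint subsets of $\bar\alpha$, with
each cell of $Y$ incomparable with each cell of $W$. Applying \eref{eq:eps} to
the cells of $Y$ in turn gives
\begin{equation}\label{eq:markov}
\biggl\|\ln\frac{b_\alpha(\x_Y|\x_U,\x_W)}{b_\alpha(\x_Y|\x_U)}\biggr\|
\leq\kappa\eps+4\eta .
\end{equation}
For $\tau\leq\alpha$ let $\cE_\tau$ be the conditional mean under $b_\alpha$
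given $\x_{\bar\tau}$, and let $\cE_\emptyset$ be the full mean. For any
$\rho,\tau\leq\alpha$, no cell of $Y=\bar\rho\setminus\bar\tau$ is comparable
with a cell of $W=\bar\tau\setminus\bar\rho$, since the smaller of the two
would belong to both regions. Hence \eref{eq:markov} with
$U=\bar\rho\cap\bar\tau$ yields, for any function $g$ on the region $\alpha$
and $\eps,\eta\leq1$,
\begin{equation}\label{eq:comm}
|\cE_\tau\cE_\rho\,g-\cE_{\tau\cap\rho}\,g|
\leq C(\eps+\eta)\,\cE_{\tau\cap\rho}|g| .
\end{equation}
This estimate is the reason for the shape of the regions. For two squares that
overlap diagonally, the two set differences touch at a point however large the
squares are, and the argument would fail.


{\em Message-passing equations}---Every function of $\x$ has a unique
expansion in the monomials $\prod_{i\in I}\delta(x_i,s_i)$, where $I$ is a set
of sites and all $s_i\neq0$. Let $Q_\tau$ retain the monomials for which $I$
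is nonempty and $\tau$ is the smallest region containing $I$. Let $\Pi_\alpha$
set to $0$ all the variables outside the region $\alpha$, and let
$\Pi_\emptyset$ set all the variables to $0$. Then
\begin{equation}\label{eq:Q}
\fl\qquad
\Pi_\alpha=\Pi_\emptyset+\sum_{\tau\leq\alpha}Q_\tau,\qquad
\Pi_\tau\Pi_\rho=\Pi_{\tau\cap\rho},\qquad
Q_\tau Q_\rho=\delta(\tau,\rho)\,Q_\tau .
\end{equation}
Solving the first relation recursively shows that $\|Q_\tau g\|\leq C\|g\|$.
The operator $Q_\tau$ annihilates the functions that do not depend on
$\x_{\bar\tau}$, and also the functions of $\x_{\bar\gamma}$ unless
$\gamma\geq\tau$. Moreover $H=\Pi_\emptyset H+\sum_\tau Q_\tau H$.
Decompositions of this kind are familiar in the cluster variation method
\cite{SDG}.

To each pair $\alpha>\tau$ we attach a message $m_{\alpha\to\tau}$, which is a
function in the range of $Q_\tau$, and we put $m_{\tau\to\tau}=0$. The
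messages define beliefs $b_\alpha\propto e^{\Theta_\alpha}$ through
\begin{equation}\label{eq:belief}
\fl\qquad
\Theta_\alpha=\sum_{\tau\leq\alpha}(\theta_\tau-m_{\alpha\to\tau}),\qquad
\theta_\tau=-\beta Q_\tau H+\sum_{\gamma>\tau}c_\gamma m_{\gamma\to\tau}.
\end{equation}
By \eref{eq:c}, $\sum_\alpha c_\alpha\Theta_\alpha=-\beta\sum_\tau Q_\tau H$,
so \eref{eq:fp} holds for any messages. Consistency is imposed by the
message-passing equation
\begin{equation}\label{eq:mp}
m_{\alpha\to\tau}=B_{\alpha\to\tau}(m)\equiv
Q_\tau\bigl[\ln b_\alpha(\x_{\bar\tau})-\ln b_\alpha(\x_{\bar\alpha})\bigr].
\end{equation}

Indeed, a solution of \eref{eq:mp} has
$Q_\tau\ln b_\alpha(\x_{\bar\tau})=\theta_\tau$ for all $\alpha\geq\tau$. We
show by induction on $\dim\tau$ that $p=b_\alpha(\x_{\bar\tau})$ equals
$b_\tau$, using an argument known from marginal log-linear models \cite{BR}.
By the induction hypothesis, $p$ and $b_\tau$ have equal marginals on each
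region $\rho<\tau$. Since $Q_\tau\ln(p/b_\tau)=0$, the function
$\ln(p/b_\tau)$ is a constant plus a sum of functions on these regions.
Therefore $\sum(p-b_\tau)\ln(p/b_\tau)=0$, which forces $p=b_\tau$.

Conversely, given any consistent family $b'$, define
$m[b']_{\alpha\to\tau}=Q_\tau(\ln b'_\tau-\ln b'_\alpha)$. Substitution in
\eref{eq:belief} gives
\begin{equation}\label{eq:defect}
\fl\qquad
\Theta_\alpha=\ln b'_\alpha+{\rm const}+\sum_{\tau\leq\alpha}e_\tau,\qquad
e_\tau=Q_\tau\Bigl[\ln\pi(\x)-\sum_\gamma c_\gamma\ln b'_\gamma\Bigr].
\end{equation}
If $b'$ is a fixed point, then all $e_\tau$ vanish and $m[b']$ solves
\eref{eq:mp}. Solutions of \eref{eq:mp} and fixed points thus correspond one
to one.

We next show that the exact marginals $b'_\alpha=\pi(\x_{\bar\alpha})$ almost
solve \eref{eq:mp}. Denote their messages by $m^*$, and put
$k_\sigma=\pi(\x_\sigma|\x_{\bar\sigma\setminus\sigma})$. For a given $\tau$,
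write $\pi(\x)$ by the chain rule. Begin with the joint distribution of all
the cells whose faces are disjoint from $\tau$; its logarithm is annihilated
by $Q_\tau$. Then add the remaining cells, at most $5^d$ of them, in order of
increasing dimension. When $\sigma$ is added, all the cells below it are
present and none above it is, so by \eref{eq:eps} its conditional probability
is $k_\sigma e^{O(\eps)}$. Adding the cells of a single region in order of
dimension works in the same way. We obtain
\[
\fl\qquad
Q_\tau\ln\pi(\x)=\sum_{\sigma\geq\tau}Q_\tau\ln k_\sigma+O(\eps),\qquad
\ln\pi(\x_{\bar\gamma})=\sum_{\sigma\leq\gamma}\ln k_\sigma+O(\eps).
\]
Only the regions $\gamma\geq\tau$ contribute to $e_\tau$, and the coefficient
of $Q_\tau\ln k_\sigma$ in $e_\tau$ is
$1-\sum_{\gamma\geq\sigma}c_\gamma=0$. Hence $e_\tau=O(\eps)$. By
\eref{eq:defect} the beliefs built from $m^*$ are $C\eps$-close, and so
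\begin{equation}\label{eq:almost}
B_{\alpha\to\tau}(m^*)=m^*_{\alpha\to\tau}+O(\eps).
\end{equation}

Now take any messages with $\eta$-close beliefs, $\eta\leq1$, and vary them.
From \eref{eq:belief} and \eref{eq:mp},
\begin{equation}
\fl\qquad
\delta B_{\alpha\to\tau}=\sum_{\rho\leq\alpha}Q_\tau(\cE_\tau g_\rho-g_\rho),
\qquad g_\rho=\delta\theta_\rho-\delta m_{\alpha\to\rho}.
\end{equation}
The function $g_\rho$ lies in the range of $Q_\rho$ and involves only the
messages into $\rho$. The terms with $\rho\leq\tau$ vanish because
$\cE_\tau g_\rho=g_\rho$. In all the other terms $Q_\tau g_\rho=0$. If $\rho$
is incomparable with $\tau$, then also $Q_\tau\cE_{\tau\cap\rho}g_\rho=0$, and
by \eref{eq:comm} the term is at most $C(\eps+\eta)\|g_\rho\|$. Only the terms
with $\rho>\tau$ can be large. For some $C_1\geq1$ depending on $d$ we
therefore have
\begin{equation}
\fl\qquad
\|\delta B_{\alpha\to\tau}\|\leq
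C_1\max_{\gamma>\rho>\tau}\|\delta m_{\gamma\to\rho}\|
+C_1(\eps+\eta)\max_{\gamma>\rho}\|\delta m_{\gamma\to\rho}\| .
\end{equation}
The linearized map is thus strictly triangular in the dimension of the
receiving face, up to a small remainder. With $w=4C_1$ and the norm
$\|m\|_w=\max_{\alpha>\tau}w^{\dim\tau}\|m_{\alpha\to\tau}\|$, this gives
\begin{equation}\label{eq:contr}
\|\delta B\|_w\leq\bigl[1/4+C_1w^d(\eps+\eta)\bigr]\,\|\delta m\|_w .
\end{equation}

On the ball $\|m-m^*\|_w\leq r$ the beliefs are $\eta$-close with
$\eta=C(\eps+r)$. Choose $r$, and then $\eps_0$, so small that the bracket in
\eref{eq:contr} is at most $1/2$ and that \eref{eq:almost} gives
$\|B(m^*)-m^*\|_w\leq r/2$. Then $B$ maps the ball into itself and contracts
distances by a factor $1/2$. By Banach's theorem \eref{eq:mp} has exactly one
solution in the ball, and it lies within $C\eps$ of $m^*$. Its beliefs obey
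\begin{equation}\label{eq:acc}
b_\alpha(\x_{\bar\alpha})=\pi(\x_{\bar\alpha})\,e^{O(\eps)}
\end{equation}
for every region and every configuration. Any $\eta$-close fixed point $b'$
has $\|m[b']-m^*\|_w\leq C\eta$. So there is $\eta_0>0$, depending only on
$d$, such that $b$ is the only $\eta_0$-close fixed point.

A starting point in the ball can be computed locally. For each $\alpha$,
freeze to $0$ the cells whose faces are disjoint from $\alpha$, and compute
the Gibbs distribution of the remaining cells, of which there are at most
$5^d$. By \eref{eq:eps} its marginal on $\bar\alpha$ is
$\pi(\x_{\bar\alpha})e^{O(\eps)}$. Using this marginal for $b_\alpha$ on the
right of \eref{eq:mp} gives messages within $C\eps$ of $m^*$. After $t$
parallel updates their distance from the solution is at most $C\eps2^{-t}$,
for any $N$.

This fixed point is also thermodynamically stable. Let $b'$ be any consistent
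family, let $f_\alpha$ be functions on the regions, and put
$f=\sum_\alpha f_\alpha$. By \eref{eq:Q},
$\sum_\alpha\langle f_\alpha\rangle_{b'_\alpha}
=\Pi_\emptyset f+\sum_\tau\langle Q_\tau f\rangle_{b'_\tau}$.
For $f_\alpha=c_\alpha(\beta H_\alpha+\ln b_\alpha)$ we have $f=\beta F_0$,
and hence
\begin{equation}
\beta F_K[b']=\beta F_0+\sum_\alpha c_\alpha
\bigl\langle\ln(b'_\alpha/b_\alpha)\bigr\rangle_{b'_\alpha}.
\end{equation}
So $F_K$ is stationary at $b$, with value $F_0$. Write
$b'_\alpha=b_\alpha(1+v_\alpha)$, where $\cE_\emptyset v_\alpha=0$ and
$\cE_\tau v_\alpha=v_\tau$. The second-order term is then
$\frac12\sum_\alpha c_\alpha\langle v_\alpha^2\rangle_{b_\alpha}$.

To find its sign we use an approximate form of the Efron-Stein decomposition
\cite{ES}. Define self-adjoint operators $\tilde Q_\tau$ on $L^2(b_\alpha)$ by
the first relation of \eref{eq:Q}, with $\cE$ in place of $\Pi$. The operators
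$\Pi$ are linearly independent, so the third relation of \eref{eq:Q} is an
algebraic consequence of the first two. By \eref{eq:comm} and \eref{eq:acc}
the operators $\cE$ satisfy the second relation up to $C\eps$ in operator
norm. Hence $\tilde Q_\tau\tilde Q_\rho$ has norm at most $C\eps$ for
$\tau\neq\rho$. By consistency $y_\tau=\tilde Q_\tau v_\alpha$ is the same for
all $\alpha\geq\tau$, and $v_\alpha=\sum_{\tau\leq\alpha}y_\tau$. It follows
that $\langle v_\alpha^2\rangle
=(1+O(\eps))\sum_{\tau\leq\alpha}\langle y_\tau^2\rangle$, and \eref{eq:c}
gives
\begin{equation}
\sum_\alpha c_\alpha\langle v_\alpha^2\rangle
\geq(1-C\eps)\sum_\tau\langle y_\tau^2\rangle>0\qquad(v\neq0).
\end{equation}
The fixed point is a strict local minimum of $F_K$. Together with
\eref{eq:epsbound}, this proves statements (i) and (ii).


{\em Convergence of the expansion}---We now bound the loop corrections at this
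fixed point. For a set $W$ of cells, define $\phi^W_\sigma$ recursively by
$\prod_{\sigma\leq\alpha}\phi^W_\sigma=b_\alpha(\x_{\bar\alpha\cap W})$. By
\eref{eq:c}, the summand of \eref{eq:ZW} is $\prod_\sigma\phi^W_\sigma$. Put
$k^W_\sigma=b_\sigma(\x_\sigma|\x_{(\bar\sigma\cap W)\setminus\sigma})$ for
$\sigma\in W$, and $k^W_\sigma=1$ otherwise. The chain rule in order of
increasing dimension, with \eref{eq:markov}, \eref{eq:acc} and consistency,
gives $\ln b_\alpha(\x_{\bar\alpha\cap W})
=\sum_{\sigma\leq\alpha}\ln k^W_\sigma+O(\eps)$. Induction on the dimension
then yields
\begin{equation}
\phi^W_\sigma=k^W_\sigma\,(1+u^W_\sigma),\qquad
\|u^W_\sigma\|\leq\zeta\equiv C\eps<1 .
\end{equation}
Both $k^W_\sigma$ and $u^W_\sigma$ are determined by $\bar\sigma\cap W$ and
depend only on the variables in these cells. If $\bar\sigma\cap W$ is empty,
then $u^W_\sigma=0$.

Expanding the product over all faces, we have
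\begin{equation}
Z_W=\sum_{S}z(S,W),\qquad
z(S,W)=\sum_{\x_W}\prod_{\sigma\in W}k^W_\sigma\prod_{\sigma\in S}u^W_\sigma,
\end{equation}
where $S$ runs over sets of faces. The product of the $k^W_\sigma$ is a
probability distribution, so $|z(S,W)|\leq\zeta^{|S|}$. Let
$\bar S=\bigcup_{\sigma\in S}\bar\sigma$. The cells of $W\setminus\bar S$ can
be summed out in order of decreasing dimension, each giving a factor $1$, and
therefore $z(S,W)=z(S,W\cap\bar S)$.

It follows that a set $S$ survives the alternating sum for $L_U$ only if
$U\subseteq\bar S$, which requires $|S|\geq|U|/\kappa$. A loop is not
contained in one region, so for a loop it also requires $|S|\geq2$. In
addition, every member of $S$ must contain a face of $U$, which leaves at most
$2^{\kappa|U|}$ choices of $S$. There are $2^{|U|}$ choices of $W$, so for all
nonempty $U$
\begin{equation}\label{eq:decay}
|L_U|\leq2^{(\kappa+1)|U|}\,\zeta^{\max(2,\,|U|/\kappa)} .
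\end{equation}

Regard the connected sets $U$ as polymers, two of them being incompatible if
they overlap or contain adjacent cells. Since $L_U$ factorizes over connected
components, $Z_W$ is the partition function of the polymers inside $W$. We use
the theorem of Koteck\'y and Preiss \cite{KP} in the following form. Suppose
that for each polymer $U$ the sum of $|L_{U'}|e^{(1+\lambda)|U'|}$ over the
polymers $U'$ incompatible with $U$ is at most $\lambda|U|$. Then $\ln Z_W$ is
a sum of weights $\Phi(\Gamma)$, independent of $W$, over the clusters
$\Gamma$ of polymers inside $W$. Furthermore, the sum of
$|\Phi(\Gamma)|\exp(\sum_{U'\in\Gamma}|U'|)$ over the clusters incompatible
with $U$ is at most $\lambda|U|$.

A cell is equal or adjacent to at most $\Delta=5^d$ cells. At most
$\Delta^{2s}$ connected sets of $s$ cells contain a given cell, as one sees by
walking around a spanning tree. By \eref{eq:decay} the hypothesis holds with
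\begin{equation}
\lambda=\Delta\sum_{s\geq1}\bigl(e^2\Delta^22^{\kappa+1}\bigr)^s
\zeta^{\max(2,\,s/\kappa)}\leq C\eps^2\leq1,
\end{equation}
where we used $\zeta^{s/\kappa}\leq\zeta^2\zeta^{s/(2\kappa)}$ for
$s\geq4\kappa$. By M\"obius inversion, $K_U$ is the sum of $\Phi(\Gamma)$ over
the clusters whose union is $U$. Applying the theorem to a one-cell polymer
gives $\sum_{U\ni\sigma}|K_U|e^{|U|}\leq C\eps^2$ for every cell $\sigma$. The
number of cells is $(2n+1)^d\leq N/\ell^d$, so for every $s\geq1$
\begin{equation}\label{eq:main}
\fl\qquad
\frac{\beta}{N}\,\biggl|F-F_0+\frac1\beta\sum_{|U|<s}K_U\biggr|
\leq\frac{C\eps^2}{\ell^d}\,e^{-s}
\leq CA^2\ell^{3d}\,e^{-2\ell/\xi}\,e^{-s}.
\end{equation}
The last inequality uses \eref{eq:epsbound}. The second series in
\eref{eq:series} thus converges absolutely and exponentially fast, uniformly
in $N$, and the case $s=1$ bounds the error of $F_0$ itself. This is statement
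(iii).


{\em Ising and Edwards-Anderson models}---Let $d\geq2$, label the states by
$x_i=\pm1$, and take
\begin{equation}
H(\x)=-\sum_{\langle i,j\rangle}J_{ij}x_ix_j-\sum_ih_ix_i .
\end{equation}
Suppose first that $0\leq J_{ij}\leq J$ and that the fields are arbitrary. Let
$G(v)$ be the two-point function of the infinite uniform model with coupling
$J$ in zero field, and let $\xi$ be its correlation length along an axis. It
is finite for all $T>T_c$ \cite{ABF}. Griffiths' inequality
$G(v+v')\geq G(v)G(v')$ gives $G(v)\leq e^{-|v|/\xi}$ on the axes. Taking for
$v'$ the reflection of $v$ in an axis extends this bound to all $v$. Ding,
Song and Sun (Corollary 1.3 of \cite{DSS}) proved that the covariance of two
spins in a finite ferromagnet with arbitrary fields, including infinite ones,
is at most their correlation in zero field. By Griffiths' inequality it is
then at most $G(i-j)$.

Fix the spins of $V$ other than $i$ and $j$, which amounts to applying
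infinite fields. The distribution of $(x_i,x_j)$ has the form
$\exp(\tilde Jx_ix_j+\tilde hx_i+\tilde h'x_j)$ up to normalization, and the
left side of \eref{eq:sm} equals $4|\tilde J|$. Changing $h_i$ and $h_j$ does
not affect $\tilde J$, so we may arrange that $\tilde h=\tilde h'=0$. The
covariance is then $\tanh\tilde J$. It is nonnegative by the FKG inequality
and is at most $e^{-|i-j|/\xi}$. Hence \eref{eq:sm} holds with $A=8$ and
$\ell_0=1$. By \eref{eq:epsbound}, statements (i)--(iii) hold at every $T>T_c$
as soon as
\begin{equation}\label{eq:ell}
\ell\geq C\,\xi\ln(2+\xi).
\end{equation}

On the square lattice $1/\xi=-\ln\tanh\beta J-2\beta J$ \cite{MW}, which
vanishes linearly at $T_c$. For large $\ell$, condition \eref{eq:ell} is
therefore met at all temperatures
\begin{equation}
T\geq T_c\Bigl(1+C\,\frac{\ln\ell}{\ell}\Bigr).
\end{equation}
In zero field with free boundaries, local uniqueness makes the fixed point
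invariant under spin reversal. The paramagnetic solution on $R^{(\ell)}$ can
thus lose its stability above $T_c$ only in a window of width
$O(\ell^{-1}\ln\ell)$.

Condition \eref{eq:sm} also holds for the uniform square-lattice ferromagnet
with fixed boundary spins in a uniform field $h\neq0$, at every $T>0$. For
this model there is an $\ell_0$ such that covariances of local functions decay
exponentially, uniformly over unions of $\ell_0$-squares and over boundary
conditions \cite{MOS,SS}. For non-neighboring $i$ and $j$, the ratio in
\eref{eq:sm} is $\langle f_if_j\rangle/(\langle f_i\rangle\langle f_j\rangle)$.
Here the average is over the spins outside $V$ given $\x_V$, and $f_i$ is the
Boltzmann factor of the change made at $i$. This factor is local and is
bounded away from zero and infinity, so \eref{eq:sm} follows.

For an Edwards-Anderson sample with $|J_{ij}|\leq J$ we use Weitz's theorem
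\cite{Weitz}. It states that the conditional marginal of $x_i$ equals the root
marginal on the tree of self-avoiding walks from $i$, in which the copies of
conditioned spins are conditioned likewise and the leaves that close a cycle
have fixed values. Flipping $x_j$ changes the cavity field sent by each copy
of $j$ by at most $2\beta J$, and each step towards the root multiplies a
change by at most $\tanh\beta J$. The left side of \eref{eq:sm} is therefore
at most $4\beta J\sum_{s\geq|i-j|}N_s(\tanh\beta J)^{s-1}$, where $N_s$ counts
the self-avoiding walks of $s$ steps. Statements (i)--(iii) then hold for
every sample if $\mu\tanh\beta J<1$, with $\mu=\lim N_s^{1/s}$ the connective
constant (compare \cite{SSY}).


{\em Non-redundant region-graphs}---We finally show that redundancy is needed
for an estimate such as \eref{eq:main}. The scheme of \cite{ZWXB} gives each
region its own copy of its variables and the weight
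$e^{-\beta c_\alpha H_\alpha}$, and it imposes equality of the copies along
the edges of $R$. It is ordinary belief-propagation for this system, and its
$F_0$ is the Bethe free energy, which is stationary in the messages. Take a
square lattice of side $n(D+2)$ with free boundaries and one function node per
bond. Let $R$ be any non-redundant region-graph for it whose regions have
diameter at most $D$.

Let $\tilde R$ be the universal covering tree of $R$. Each tree $R_i$ lifts to
disjoint copies in $\tilde R$, and we regard each copy as one spin. For a bond
$a=\langle i,j\rangle$, $R_a$ is a subtree of both $R_i$ and $R_j$, so its
copies pair the copies of $i$ with those of $j$. The lifted spins therefore
form a covering graph of the lattice. The fundamental group of $R$ is free,
and so has no nontrivial element of finite order. Hence a plaquette lifts
either to cycles of length four or to infinite chains.

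Every square of $(D+2)\times(D+2)$ sites contains a plaquette of the second
kind. Otherwise the whole square would lift, and we could apply the standard
argument for the tree-width of a grid \cite{ST}. Each union of a row and a
column of the lifted square is connected, so it occupies a subtree of
$\tilde R$. These subtrees intersect pairwise, and pairwise intersecting
subtrees of a tree have a common node. The region at this node meets every
union of a row and a column. It must then meet every row or every column,
contradicting the bound on its diameter.

Choose one such plaquette in each of $n^2$ disjoint squares. Put $J_{ij}=J$ on
their bonds, $J_{ij}=0$ elsewhere, and $h_i=0$. After $t$ parallel updates
from uniform messages, each message is an exact marginal on a branch of
$\tilde R$ of depth $t$ \cite{Weiss}. Such a branch carries a zero-field Ising
model on disjoint paths. The joint distribution of finitely many spins in this
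model depends only on the bonds between them, and these bonds stop changing
when $t$ is large. The iteration thus reaches a fixed point in a finite number
of steps, and the fixed point is smooth in $\beta$.

Each copy of $R_a$ has total counting number $1$, so at this fixed point
$\langle x_ix_j\rangle=\tanh\beta J_{ij}$ on every bond. Stationarity gives
${\rm d}(\beta F_0)/{\rm d}\beta=\sum_\alpha c_\alpha\langle H_\alpha\rangle
=-4n^2J\tanh\beta J$. At $\beta=0$ we have $\beta F_0=-N\ln2$, because each
$R_i$ has one more node than it has edges. Hence
$e^{-\beta F_0}=2^N(\cosh\beta J)^{4n^2}$. The exact partition function has an
additional factor $1+\tanh^4\beta J$ for each chosen plaquette, so
\begin{equation}\label{eq:lower}
\frac{\beta(F_0-F)}{N}=\frac{\ln(1+\tanh^4\beta J)}{(D+2)^2}.
\end{equation}
This proves statement (iv). Every non-redundant region-graph has the error
\eref{eq:lower} on some ferromagnet with $0\leq J_{ij}\leq J$. For $T>T_c$,
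the single region-graph $R^{(\ell)}$ has an exponentially small error on all
of them.


{\em Conclusion and discussions}---The loop series of \cite{ZWXB} has been
extended to arbitrary region-graphs, with the Kikuchi free energy as its
leading term. On $R^{(\ell)}$ the expansion is controlled whenever the model
has strong spatial mixing and $\ell$ is large enough. The fixed point exists,
is stable and can be found by local updates, and the corrections obey
\eref{eq:main}. Neither weak coupling nor translation invariance is required.

The use of M\"obius inversion at a GBP fixed point is due to Welling and
co-authors \cite{WGI}. They select subsets of regions and remove tree-like
parts of the region-graph. In \eref{eq:ZW} the beliefs are marginalized to
subsets of variables, and the cancellation also applies where the region-graph
has cycles. The step from loop decay to a convergent expansion is that of
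\cite{KP}, applied to belief-propagation in \cite{MZ}. The loop decay itself
is a hypothesis in \cite{MZ,MSTA} and a perturbative result in \cite{MZMAG},
whereas \eref{eq:decay} follows from mixing alone. Those works also cover
quantum tensor networks on general graphs, which we do not treat.

Cluster expansions that converge under strong mixing were constructed by
Olivieri and Picco \cite{OP} through successive block decimation. A related
geometry is used to prepare quantum Gibbs states in \cite{BK}. Our cells, a
lattice version of the handle decomposition of topology, are inspired by these
constructions. The new point is that this geometry makes the self-consistent
Kikuchi equations almost triangular, so that their solution can be controlled.

Several restrictions should be kept in mind. The constant $\eps_0$ is very
small and has not been optimized, and a direct message update takes a time
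exponential in $\ell^d$. Uniqueness is proved only near the exact marginals,
so other fixed points are not excluded. In zero-field ordered phases and in
spin-glass phases the identity \eref{eq:series} remains valid at each fixed
point, but we have no bound on its terms. Convergence in these phases, and for
the grand partition function expansion of \cite{ZWXB}, remains open.

\section*{References}

\begin{thebibliography}{99}

\bibitem{CC}
M.~Chertkov and V.~Y. Chernyak.
\newblock Loop series for discrete statistical models on graphs.
\newblock {\em J. Stat. Mech.}, P06009, 2006.

\bibitem{Kikuchi}
R.~Kikuchi.
\newblock A theory of cooperative phenomena.
\newblock {\em Phys. Rev.}, 81:988--1003, 1951.

\bibitem{Pelizzola}
A.~Pelizzola.
\newblock Cluster variation method in statistical physics and probabilistic
graphical models.
\newblock {\em J. Phys. A}, 38:R309--R339, 2005.

\bibitem{YFW}
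J.~S. Yedidia, W.~T. Freeman, and Y.~Weiss.
\newblock Constructing free-energy approximations and generalized belief
propagation algorithms.
\newblock {\em IEEE Trans. Inf. Theory}, 51:2282--2312, 2005.

\bibitem{ZWXB}
H.~Zhou, C.~Wang, J.-Q. Xiao, and Z.-D. Bi.
\newblock Partition function expansion on region-graphs and message-passing
equations.
\newblock arXiv:1110.0881, 2011.

\bibitem{ZW}
H.~Zhou and C.~Wang.
\newblock Region graph partition function expansion and approximate free
energy landscapes: theory and some numerical results.
\newblock {\em J. Stat. Phys.}, 148:513--547, 2012.

\bibitem{WGI}
M.~Welling, A.~E. Gelfand, and A.~Ihler.
\newblock A cluster-cumulant expansion at the fixed points of belief
propagation.
\newblock In {\em Proc. UAI}, 2012. arXiv:1210.4916.

\bibitem{MZ}
S.~Midha and Y.~F. Zhang.
\newblock Beyond belief propagation: cluster-corrected tensor network
contraction with exponential convergence.
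\newblock arXiv:2510.02290, 2025.

\bibitem{MSTA}
S.~Midha, G.~M. Sommers, J.~Tindall, and D.~A. Abanin.
\newblock Belief propagation and tensor network expansions for many-body
quantum systems: rigorous results and fundamental limits.
\newblock arXiv:2604.03228, 2026.

\bibitem{MZMAG}
S.~Midha, Y.~F. Zhang, D.~Malz, D.~A. Abanin, and S.~Gopalakrishnan.
\newblock Algorithmic locality of quantum tensor network belief propagation.
\newblock arXiv:2604.21919, 2026.

\bibitem{Review}
J.~Tindall, J.~Gray, S.~Midha, M.~T. Fishman, M.~P. Zaletel, D.~A. Abanin,
G.~K.-L. Chan, and E.~M. Stoudenmire.
\newblock Belief propagation for tensor networks: a free energy perspective.
\newblock arXiv:2612.13693, 2026.

\bibitem{Schlijper}
A.~G. Schlijper.
\newblock Convergence of the cluster-variation method in the thermodynamic
limit.
\newblock {\em Phys. Rev. B}, 27:6841--6848, 1983;
Exact variational methods and cluster-variation approximations.
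\newblock {\em J. Stat. Phys.}, 35:285--301, 1984.

\bibitem{Votyakov}
E.~V. Votyakov.
\newblock A universal cluster variation solver in the Hadamard basis:
controlled accuracy for the Ising model in two and three dimensions.
\newblock arXiv:2612.15298, 2026.

\bibitem{MO}
F.~Martinelli and E.~Olivieri.
\newblock Approach to equilibrium of Glauber dynamics in the one phase region.
I. The attractive case.
\newblock {\em Commun. Math. Phys.}, 161:447--486, 1994.

\bibitem{SDG}
J.~M. Sanchez, F.~Ducastelle, and D.~Gratias.
\newblock Generalized cluster description of multicomponent systems.
\newblock {\em Physica A}, 128:334--350, 1984.

\bibitem{BR}
W.~P. Bergsma and T.~Rudas.
\newblock Marginal models for categorical data.
\newblock {\em Ann. Statist.}, 30:140--159, 2002.

\bibitem{ES}
B.~Efron and C.~Stein.
\newblock The jackknife estimate of variance.
\newblock {\em Ann. Statist.}, 9:586--596, 1981.

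\bibitem{KP}
R.~Koteck\'y and D.~Preiss.
\newblock Cluster expansion for abstract polymer models.
\newblock {\em Commun. Math. Phys.}, 103:491--498, 1986.

\bibitem{ABF}
M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez.
\newblock The phase transition in a general class of Ising-type models is
sharp.
\newblock {\em J. Stat. Phys.}, 47:343--374, 1987.

\bibitem{DSS}
J.~Ding, J.~Song, and R.~Sun.
\newblock A new correlation inequality for Ising models with external fields.
\newblock {\em Probab. Theory Relat. Fields}, 186:477--492, 2023.
arXiv:2107.09243.

\bibitem{MW}
B.~M. McCoy and T.~T. Wu.
\newblock {\em The Two-Dimensional Ising Model}.
\newblock Harvard Univ. Press, Cambridge, MA, 1973.

\bibitem{MOS}
F.~Martinelli, E.~Olivieri, and R.~H. Schonmann.
\newblock For 2-D lattice spin systems weak mixing implies strong mixing.
\newblock {\em Commun. Math. Phys.}, 165:33--47, 1994.

\bibitem{SS}
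R.~H. Schonmann and S.~B. Shlosman.
\newblock Complete analyticity for 2D Ising completed.
\newblock {\em Commun. Math. Phys.}, 170:453--482, 1995.

\bibitem{Weitz}
D.~Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In {\em Proc. 38th STOC}, pages 140--149, 2006.

\bibitem{SSY}
A.~Sinclair, P.~Srivastava, and Y.~Yin.
\newblock Spatial mixing and approximation algorithms for graphs with bounded
connective constant.
\newblock In {\em Proc. 54th FOCS}, pages 300--309, 2013.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Graph searching and a min-max theorem for tree-width.
\newblock {\em J. Combin. Theory B}, 58:22--33, 1993.

\bibitem{Weiss}
Y.~Weiss.
\newblock Correctness of local probability propagation in graphical models
with loops.
\newblock {\em Neural Comput.}, 12:1--41, 2000.

\bibitem{OP}
E.~Olivieri and P.~Picco.
\newblock Cluster expansion for $d$-dimensional lattice systems and
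finite-volume factorization properties.
\newblock {\em J. Stat. Phys.}, 59:221--256, 1990.

\bibitem{BK}
F.~G. S.~L. Brand\~ao and M.~J. Kastoryano.
\newblock Finite correlation length implies efficient preparation of quantum
thermal states.
\newblock {\em Commun. Math. Phys.}, 365:1--16, 2019.

\end{thebibliography}

\end{document}
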